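\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle_{\C^4}}

\begin{document}
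\title[Instability in the Soler model at low frequency]{The nodeless solitary waves of the three-dimensional Soler model are unstable at low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nodeless solitary waves of the Soler model in $\R^3$ are linearly unstable as soon as their frequency $\omega$ is small compared to the mass $m$. This holds for all power nonlinearities, including the cubic one. The unstable modes are not radial: there is one in each spherical harmonic degree $2\le \ell\le (m/\omega)^{1/7}$. For smooth nonlinearities, we deduce orbital instability. The proof rests on an instability criterion valid at all frequencies, which is a dynamical version of the second variation in the Keller problem for Lorentz scalar potentials. This criterion also yields the Vakhitov--Kolokolov instability condition away from the nonrelativistic limit.
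\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

For the nonlinear Schr\"odinger equation, eigenvalue optimization, symmetry and stability go together. Among potentials of given $L^p$ norm, the one which makes the first eigenvalue of $-\Delta-V$ smallest (Keller's problem~\cite{Kel}) is radial. Its eigenfunction is the positive solitary wave. This wave is stable or unstable according to the sign of the derivative of its charge with respect to the frequency~\cite{VK,GSS}, and nonradial perturbations play no role.

The best-known relativistic counterpart of this equation is the model of Ivanenko~\cite{Iva} and Soler~\cite{Sol},
\begin{equation}\label{eq:Soler}
\boxed{\ \ri\partial_t\psi=D_m\psi-f\big(\sprod{\psi}{\beta\psi}\big)\beta\psi,\qquad D_m:=-\ri\boldsymbol{\alpha}\cdot\nabla+m\beta,\ }
\end{equation}
where $\psi(t):\R^3\to\C^4$ and $m>0$. We use the matrices $\alpha_k=\left(\begin{smallmatrix}0&\sigma_k\\ \sigma_k&0\end{smallmatrix}\right)$ and $\beta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, where the $\sigma_k$ are the Pauli matrices. Gontier and Van Den Bosch~\cite{GV} recently showed that the Keller problem for $D_m-V\beta$ has optimizers, and that these produce solitary waves of~\eqref{eq:Soler}. Their simulations in the plane indicate that the radial solution stops being optimal at low frequency.

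This raises the question of whether the radial waves also lose their \emph{dynamical} stability. The usual variational theory does not answer it. The energy of~\eqref{eq:Soler} has infinitely many negative directions at every solitary wave, stable or not, so the method of~\cite{GSS} does not apply. We show in this article that the answer is yes in the physical dimension three.

\medskip

We assume throughout that $f\in C(\R,\R)\cap C^1(0,\infty)$, that $f(0)=0$, and that there are $0<\kappa_1\le\kappa_2$ with
\begin{equation}\label{eq:H}
\forall s>0,\qquad 0<\kappa_1f(s)\le sf'(s)\le\kappa_2f(s).
\end{equation}
This covers $f(s)=|s|^{\kappa-1}s$ for every $\kappa>0$. Soler's cubic model is $\kappa=1$, and the Keller problem in $L^p$ corresponds to $\kappa=1/(p-1)$.

The classical solitary waves are the solutions $\re^{-\ri\omega t}\phi(x)$, with $0<\omega<m$, given by the Wakano ansatz~\cite{Wak}
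\begin{equation}\label{eq:Wakano}
\phi(x)=\begin{pmatrix}v(r)\,\be\\ \ri u(r)\,(\bsigma\cdot\hat x)\,\be\end{pmatrix},\qquad r=|x|,\quad \hat x=\frac xr,\quad \be=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
The equation then reads
\begin{equation}\label{eq:ODE}
v'=-(\omega+M)u,\qquad u'+\frac2ru=(\omega-M)v,\qquad\text{with}\quad s:=v^2-u^2,\quad M:=m-f(s).
\end{equation}
We call $\phi$ a \textbf{nodeless wave} if $u,v\in C^1([0,\infty))$ solve~\eqref{eq:ODE} with $u(0)=0$, are positive on $(0,\infty)$, and decay exponentially. These are the ``ground states'' of the literature. For $f\in C^1(\R)$, Cazenave and V\'azquez~\cite{CV} proved that they exist for every $\omega\in(0,m)$ (see also~\cite{Mer,BCDM,ES}). We do not need to know whether they are unique.

Inserting $\psi=\re^{-\ri\omega t}(\phi+\eta)$ in~\eqref{eq:Soler} gives, at first order, $\partial_t\eta=\cA\eta$, where $\cA$ is the $\R$-linear operator
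\begin{equation}\label{eq:A}
\cA\eta:=-\ri\Big((H-\omega)\eta-2f'(s)\Re\sprod{\phi}{\beta\eta}\,\beta\phi\Big),\qquad H:=D_m-f(s)\beta .
\end{equation}
An \textbf{unstable mode of degree $\ell$ and rate $\gamma>0$} is a nonzero $\eta\in H^1(\R^3,\C^4)$ such that $\cA\eta=\gamma\eta$, and such that $\Re\sprod{\phi}{\beta\eta}$ is a radial function times the Legendre polynomial $P_\ell(\hat x_3)$. This radial function is nonzero, since $H$ is self-adjoint. Modes of distinct degrees are therefore linearly independent. Our main result is the following.

\begin{theorem}[Linear instability at low frequency]\label{thm:main}
There is $\varepsilon_0\in(0,2^{-7})$, depending only on $\kappa_1$, with the following property. If $0<\omega<\varepsilon_0m$, then every nodeless wave of frequency $\omega$ has, for each integer
\[
2\le\ell\le(m/\omega)^{1/7},
\]
an unstable mode of degree $\ell$ and rate $\gamma>\ell\omega/4$.
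\end{theorem}

The proof gives a better bound on the rates in the limit $\omega/m\to0$, which does not depend on $f$. With $L:=\ell(\ell+1)$, set
\begin{equation}\label{eq:G}
G_\ell(\tau):=L-8-2\tau^2+\frac{L\,(4L+4+3\tau^2)}{(L+\tau^2)^2+\tau^2}.
\end{equation}
This function decreases on $[0,\infty)$ from $(L-2)^2/L$ to $-\infty$. For $\ell\ge2$, we denote by $\tau_\ell$ its positive zero. We have $\tau_2=(2\sqrt6-4)^{1/2}\approx0.948$, and $\tau_\ell\sim\ell/\sqrt2$ for large $\ell$.

\begin{proposition}[Growth rates]\label{prop:rates}
Let $\ell\ge2$ and $\tau<\tau_\ell$. If $\omega/m$ is small enough, depending on $\kappa_1$, $\ell$ and $\tau$, then every nodeless wave of frequency $\omega$ has an unstable mode of degree $\ell$ and rate $\gamma>\tau\omega$.
\end{proposition}

The criterion behind Theorem~\ref{thm:main} holds at every frequency. In degree $\ell=0$, it gives the instability half of the Vakhitov--Kolokolov condition.

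\begin{theorem}[Vakhitov--Kolokolov condition]\label{thm:VK}
Assume that $f\in C^1(\R)$, and let $\omega\mapsto\phi_\omega\in H^2(\R^3,\C^4)$ be a $C^1$ family of nodeless waves. At every $\omega\in(0,m)$ where $\frac{\mathrm d}{\mathrm d\omega}\|\phi_\omega\|_{L^2}^2>0$, the wave $\phi_\omega$ has an unstable mode of degree $0$.
\end{theorem}

Both instabilities persist in the nonlinear equation. Let $\cM$ be the orbit of $\phi$ under translations, rotations and changes of phase. It consists of the translates of~\eqref{eq:Wakano}, with $\be$ replaced by any unit vector of $\C^2$. We say that $\phi$ is \emph{orbitally stable} if, for every $\varepsilon>0$, all solutions starting close enough to $\phi$ in $H^2$ exist for $t\ge0$ and stay at $H^2$ distance less than $\varepsilon$ from $\cM$.

\begin{theorem}[Nonlinear instability]\label{thm:nonlinear}
Assume that $f\in C^\infty(\R)$. A nodeless wave which has an unstable mode of even degree is not orbitally stable. In particular, the nodeless waves of the cubic Soler model are orbitally unstable for all $0<\omega<\varepsilon_0m$.
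\end{theorem}

Let us compare with earlier work, for which the book~\cite{BCbook} is a general reference. To our knowledge, stability or instability in dimension three had been established only for $\omega$ close to $m$, where the Schr\"odinger equation is a good approximation. In that regime, Comech, Guan and Gustafson~\cite{CGG} proved linear instability for the cubic model, and Boussa\"id and Comech~\cite{BC} proved spectral stability for some lower powers. At general frequencies, Berkolaiko, Comech and Sukhtayev~\cite{BCS} showed that eigenvalues collide at the origin at the critical points of the charge. Boussa\"id, Comech and Kulkarni~\cite{BCK} decomposed the linearization in spherical harmonics, and Section~\ref{ssec:partial} below is the axially symmetric case of such a decomposition. In the plane, nonradial instabilities at low frequency were found numerically in~\cite{CKSCL}. We refer to~\cite{ARSV} for dimension one.

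For the cubic model, the charge is found numerically to decrease for $\omega<0.936\,m$~\cite{Sol}. The analogy with the Schr\"odinger equation would thus predict stability on this whole interval. Theorem~\ref{thm:main} shows that this prediction is false.

The threshold $\varepsilon_0$ given by our proof is small, and we do not compute it. We prove no stability result, and we do not treat waves with nodes. The method does not cover the planar model either, as it uses the axially symmetric harmonics of $\mathbb S^2$.

\medskip

The proof has three steps. In Section~\ref{sec:linear}, we eliminate the spinor $\eta$ and keep the variation of the potential $f(s)$ as the unknown. For real $\gamma$ and axially symmetric perturbations, this gives a \emph{self-adjoint} compact operator, so that a single trial function is enough to prove instability. The idea of such a reduction, followed by a continuation in $\gamma$, comes from kinetic theory~\cite{Lin,GL}. In Section~\ref{sec:concentration}, we show that the charge of any nodeless wave concentrates on the sphere of radius $1/\omega$, as in the bubble model of~\cite{SLAC}. In Section~\ref{sec:proof}, we take a deformation of this sphere as trial function. Heuristically, the potential energy of the bubble depends only on its volume. The bubble can therefore increase its area at no cost, and this lowers the energy of the fermion that it carries. Theorem~\ref{thm:nonlinear} is proved in Section~\ref{sec:nonlinear}.

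\section{The linearized Soler equation}
\label{sec:linear}

In this section, $\phi$ is a nodeless wave of any frequency $\omega\in(0,m)$. Integrals without bounds are over $r\in(0,\infty)$, and $\|\cdot\|$ is the norm of $L^2((0,\infty),\mathrm dr)$.

\subsection{First properties of nodeless waves}

The functions $a:=r(v+u)/\sqrt2$ and $b:=r(v-u)/\sqrt2$ satisfy
\begin{equation}\label{eq:ab}
a'=-Ma+\Big(\omega+\frac1r\Big)b,\qquad b'=Mb-\Big(\omega-\frac1r\Big)a .
\end{equation}

\begin{lemma}[Positivity and decay]\label{lem:basic}
We have $0<b<a$ on $(0,\infty)$, and $s>0$ and $M<m$ on $[0,\infty)$. In addition,
\begin{equation}\label{eq:slow}
\forall t\ge r>0,\qquad a(t)\ge\re^{-m(t-r)}a(r),
\end{equation}
and the function $f'(s)(u^2+v^2)$ is continuous on $[0,\infty)$ and decays exponentially.
\end{lemma}

\begin{proof}
By~\eqref{eq:ab}, the function $b(r)\exp(-\int_0^rM)$ increases on $(0,1/\omega)$ and decreases on $(1/\omega,\infty)$. It tends to $0$ at both ends, because $M\to m$ at infinity. So $b>0$, while $b<a$ follows from $u>0$. We also have $(u^2+v^2)'\le2|M|(u^2+v^2)$, so Gr\"onwall's lemma excludes $v(0)=0$. This proves that $s>0$, hence $M<m$. Then $a'\ge-ma$, which is~\eqref{eq:slow}.

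For $r\ge2/\omega$, we have $b'\le mb-\frac\omega2a$. Together with~\eqref{eq:slow}, this gives
\[
b(r)\ge\frac\omega2\int_r^\infty\re^{-m(t-r)}a(t)\rd t\ge\frac{\omega}{4m}a(r).
\]
Therefore $(u^2+v^2)/s$ is bounded. By~\eqref{eq:H}, the function $f'(s)(u^2+v^2)$ is at most a constant times $f(s)$, and $f(s)\le f(1)s^{\kappa_1}$ for $s\le1$.
\end{proof}

We set $\Psi:=r\,(v,u)^T$. By the lemma and~\eqref{eq:ODE}, the function $\Psi$ is $C^2$ on $(0,\infty)$, and $\Psi$, $\Psi'$, $\Psi''$ and $M'$ decay exponentially. This justifies the integrations by parts below.

\subsection{Partial waves}\label{ssec:partial}

For a nonzero integer $k$, we consider the radial Dirac operator
\[
H_k:=J\partial_r+M\sigma_3+\frac kr\sigma_1,\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
It is self-adjoint in $L^2((0,\infty),\C^2)$ with domain $H^1_0$, see~\cite[Section 4.6]{Tha}. System~\eqref{eq:ODE} is $H_1\Psi=\omega\Psi$. We use the \emph{bilinear} pairing
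\[
(\Phi,\widetilde\Phi):=\int\Phi\cdot\widetilde\Phi,\qquad \Phi\cdot\widetilde\Phi:=\Phi_1\widetilde\Phi_1+\Phi_2\widetilde\Phi_2 .
\]
Since $H_k$ has real coefficients, both $H_k$ and its resolvent are symmetric for this pairing.

Fix $\ell\ge0$, and let $\bL=-\ri x\times\nabla$. From $(\bsigma\cdot\bL)^2+\bsigma\cdot\bL=\bL^2$, we get $P_\ell\,\be=\Omega_\ell+\Omega_{-\ell-1}$, where
\[
\Omega_\ell:=\frac{\ell+1+\bsigma\cdot\bL}{2\ell+1}P_\ell\,\be,\qquad
\Omega_{-\ell-1}:=\frac{\ell-\bsigma\cdot\bL}{2\ell+1}P_\ell\,\be,\qquad (\bsigma\cdot\bL)\,\Omega_j=j\,\Omega_j .
\]
Here and below, the index $j$ takes the two values $\ell$ and $-\ell-1$ (only the value $0$ if $\ell=0$). The key point is that $\bL_3P_\ell=0$, so that $\langle\be,(\bsigma\cdot\bL)P_\ell\,\be\rangle_{\C^2}=0$. This gives the pointwise identity
\begin{equation}\label{eq:pj}
\langle\be,\Omega_j\rangle_{\C^2}=p_jP_\ell,\qquad\text{with}\qquad p_\ell:=\frac{\ell+1}{2\ell+1},\quad p_{-\ell-1}:=\frac{\ell}{2\ell+1}.
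\end{equation}
For $\Phi\in L^2((0,\infty),\C^2)$, we set
\[
U_j\Phi:=\frac1r\begin{pmatrix}\Phi_1\,\Omega_j\\ \ri\Phi_2\,(\bsigma\cdot\hat x)\,\Omega_j\end{pmatrix}.
\]
Then $U_j$ maps $H^1_0$ into $H^1(\R^3,\C^4)$, and the usual separation of variables gives $HU_j=U_jH_{j+1}$. For any radial function $\xi$, we have by~\eqref{eq:pj}
\begin{equation}\label{eq:U}
\xi P_\ell\,\beta\phi=\sum_jU_j(\xi\sigma_3\Psi)\qquad\text{and}\qquad
\sprod{\phi}{\beta U_j\Phi}=p_j\,\frac{P_\ell}{r^2}\,(\sigma_3\Psi)\cdot\Phi .
\end{equation}

\subsection{An instability criterion}

Let $\gamma>0$, and let $\xi$ be a real function with $\int r^2\xi^2/f'(s)<\infty$. Then $h:=\xi\sigma_3\Psi$ is in $L^2$ by Lemma~\ref{lem:basic}, and we define
\begin{equation}\label{eq:q}
\boxed{\ q_\ell(\gamma,\xi):=\sum_jp_j\Re\big(h,(H_{j+1}-\omega-\ri\gamma)^{-1}h\big)-\int\frac{r^2\xi^2}{2f'(s)} .\ }
\end{equation}

\begin{proposition}[Instability criterion]\label{prop:criterion}
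If $q_\ell(\gamma_0,\xi)>0$ for some $\gamma_0>0$ and some $\xi$, then $\phi$ has an unstable mode of degree $\ell$ and rate $\gamma>\gamma_0$.
\end{proposition}

\begin{proof}
Let $Bg:=r^{-1}\sqrt{2f'(s)}\,g\,\sigma_3\Psi$. By Lemma~\ref{lem:basic}, $B$ is the multiplication by a bounded real vector which vanishes at infinity. The operator
\[
K(\gamma):=\sum_jp_j\,B^*\frac{H_{j+1}-\omega}{(H_{j+1}-\omega)^2+\gamma^2}B
\]
is therefore compact and self-adjoint on the real space $L^2((0,\infty),\R)$. It is norm continuous in $\gamma>0$, and its norm is $O(1/\gamma)$. For real $g$, we have
\[
K(\gamma)g=\sum_jp_j\Re\big[B^*(H_{j+1}-\omega-\ri\gamma)^{-1}Bg\big].
\]
If $\xi=r^{-1}\sqrt{2f'(s)}\,g$, then $Bg=h$ and $q_\ell(\gamma,\xi)=\int gK(\gamma)g-\|g\|^2$. So the top of the spectrum of $K(\gamma_0)$ is larger than $1$. By continuity, there are $\gamma>\gamma_0$ and a real $g\neq0$ with $K(\gamma)g=g$.

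For this new function $g$, we set
\[
W:=r^{-1}\sqrt{2f'(s)}\,g\,P_\ell,\qquad \eta:=\sum_jU_j(H_{j+1}-\omega-\ri\gamma)^{-1}Bg\ \in H^1(\R^3,\C^4).
\]
The first identity in~\eqref{eq:U} gives $(H-\omega-\ri\gamma)\eta=W\beta\phi$. The second one gives
\[
2f'(s)\Re\sprod{\phi}{\beta\eta}=r^{-1}\sqrt{2f'(s)}\,\big(K(\gamma)g\big)P_\ell=W.
\]
So $\eta\ne0$ and $\cA\eta=\gamma\eta$.
\end{proof}

\begin{remark}[Link with the Keller problem]
Take $f(s)=s^{1/(p-1)}$ for $s>0$, and let $\lambda(V)$ be the eigenvalue of $D_m-V\beta$ which equals $\omega$ at $V=f(s)$. This potential is a critical point of $\|\phi\|_{L^2}^2\lambda(V)+\frac1p\|V\|_{L^p}^p$, the Lagrangian of the problem studied in~\cite{GV}. Formally, the second order term in the direction $\xi P_\ell$ is $-\frac{4\pi}{2\ell+1}q_\ell(0^+,\xi)$. Proposition~\ref{prop:criterion} thus turns a direction of descent for the Keller problem into a growing solution. We do not use this remark. We work at $\gamma>0$, where the resolvents are bounded whatever the spectrum of $H$ is.
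\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:VK}]
We denote by a dot the derivative in $\omega$, and set $T:=H_1-\omega$ and $\xi:=f'(s)\dot s$. Differentiating $T\Psi=0$ gives $h=T\dot\Psi-\Psi$. Since $T\Psi=0$, the spectral theorem shows that
\[
\Re\big(h,(T-\ri\gamma)^{-1}h\big)=\Big(\dot\Psi,\frac{T^2}{T^2+\gamma^2}T\dot\Psi\Big)\xrightarrow[\gamma\to0]{}(\dot\Psi,T\dot\Psi)=(\dot\Psi,\Psi)+(\dot\Psi,h).
\]
The last term is $\frac12\int r^2\xi\dot s=\int r^2\xi^2/(2f'(s))$. So $q_0(\gamma,\xi)$ tends to $(\dot\Psi,\Psi)=\frac1{8\pi}\frac{\mathrm d}{\mathrm d\omega}\|\phi_\omega\|^2_{L^2}>0$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Concentration on a sphere}
\label{sec:concentration}

Rescaling space and time by $\omega$ replaces $(\omega,m,f,\gamma)$ by $(1,m/\omega,f/\omega,\gamma/\omega)$. Multiplying $\phi$ by $\lambda>0$ and replacing $f$ by $f(\cdot/\lambda^2)$ does not change $\cA$. Both operations preserve~\eqref{eq:H}, with the same constants. In this section and the next, we may therefore assume that
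\[
\omega=1,\qquad\|\Psi\|=1,\qquad m\ge2^7,\qquad\text{and we set}\quad\delta:=\frac{\log m}{\sqrt m}.
\]
The constants $C$, and those implied by $O(\cdot)$, depend only on $\kappa_1$. We use the three densities
\[
n:=\Psi\cdot\Psi=a^2+b^2,\qquad X:=\Psi\cdot\sigma_1\Psi=a^2-b^2,\qquad S:=\Psi\cdot\sigma_3\Psi=2ab=r^2s .
\]

\subsection{The effective mass}

\begin{lemma}[Sign of the effective mass]\label{lem:M}
There is $r_0\ge0$ such that $M<0$ on $(0,r_0)$, while $M>0$ and $M'>0$ on $(r_0,\infty)$. In addition, $M\le10$ on $(0,\frac12]$.
\end{lemma}

\begin{proof}
Let $w:=u/v\in(0,1)$ and $y:=w-r$. From~\eqref{eq:ODE}, we get
\begin{equation}\label{eq:w}
w'=1+w^2-M(1-w^2)-\frac{2w}r,
\end{equation}
and
\[
(r^2y)'=-r^2\big(2-w^2+M(1-w^2)\big),\qquad M'=-\frac{4f'(s)uv}{r}\,y .
\]
We claim that $y(r_1)<0$ at every $r_1>0$ where $M(r_1)\ge0$. Assume instead that $y(r_1)\ge0$. Since $(r^2y)'(r_1)<0$, there is a maximal interval $(r_2,r_1)$ on which $y>0$. On this interval $M'<0$, hence $M>0$, hence $r^2y$ is decreasing. This is impossible, because $r^2y$ vanishes at $r_2$, whether $r_2=0$ or not.

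The claim shows that $M'>0$ wherever $M\ge0$. Since $M\to m$ at infinity, the first statement follows. Assume now that $M(\frac12)>0$. On $[\frac12,\frac34]$, we have $M\ge M(\frac12)$ and $w<r\le\frac34$, so~\eqref{eq:w} gives
\[
0<w(\tfrac34)\le\tfrac12+\tfrac14\big(2-\tfrac7{16}M(\tfrac12)\big).
\]
So $M(\frac12)\le10$. The bound extends to $(0,\frac12]$, since $M$ is increasing where it is positive.
\end{proof}

\subsection{A priori bounds}

\begin{proposition}[Concentration]\label{prop:conc}
With $\mu(r):=\min\{|r-1|,1\}$, we have
\[
\|\mu\Psi\|+\|b\|+\int|M|\,S\le C\delta .
\]
\end{proposition}

\begin{proof}
We bound the three terms in terms of $\varepsilon:=(\int S)^{1/2}\in(0,1]$, and then estimate $\varepsilon$.

\smallskip
\noindent\textbf{Step 1: the first two terms.} Since $0<b<a$, we have $\|b\|^2\le\int ab=\varepsilon^2/2$. By~\eqref{eq:ab},
\begin{equation}\label{eq:abprime}
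(ab)'=\Big(1+\frac1r\Big)b^2-\Big(1-\frac1r\Big)a^2 .
\end{equation}
We multiply by $\varphi:=\min\{r-1,1\}$ and integrate. As $\varphi\,(1-\frac1r)\ge\frac12\mu^2$, $\varphi\,(1+\frac1r)\le\frac32$ and $0\le\varphi'\le1$, we obtain
\[
\tfrac12\|\mu a\|^2\le\int ab+\tfrac32\|b\|^2\le\tfrac54\varepsilon^2,\qquad\text{hence}\qquad\|\mu a\|\le\|\mu\Psi\|\le2\varepsilon .
\]

\smallskip
\noindent\textbf{Step 2: the region where $M>0$.} We multiply the second equation of~\eqref{eq:ab} by $Mb$ and integrate over $(r_0,\infty)$. The function $Mb^2$ vanishes at $r_0$, and $1-\frac1r\le\mu$. Since $M'>0$, we get
\[
\int_{r_0}^\infty M^2b^2=-\frac12\int_{r_0}^\infty M'b^2+\int_{r_0}^\infty\Big(1-\frac1r\Big)Mab\le\|\mu a\|\Big(\int_{r_0}^\infty M^2b^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\int_{r_0}^\infty MS\le2\|a\|\,\|\mu a\|\le4\varepsilon$.

\smallskip
\noindent\textbf{Step 3: the region where $M<0$.} Integrating~\eqref{eq:abprime} over $(r,\infty)$ gives $S\le2\int\mu a^2\le4\varepsilon$ everywhere. We also have $S\le2a^2$. Finally, \eqref{eq:slow} and $\|a\|\le1$ imply that $a^2\le2m$. On $(0,r_0)$, we have $a'\ge|M|a>0$, so we can use $t=a^2$ as a variable:
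\[
\int_0^{r_0}|M|S\le\int_0^{r_0}S\,\frac{a'}a\le\int_0^{2m}\min\Big\{1,\frac{2\varepsilon}t\Big\}\rd t=2\varepsilon\Big(1+\log\frac m\varepsilon\Big).
\]
Together with Step 2, this gives
\begin{equation}\label{eq:MS}
\int|M|S\le2\varepsilon\Big(3+\log\frac m\varepsilon\Big).
\end{equation}
The right-hand side is increasing in $\varepsilon\in(0,1]$.

\smallskip
\noindent\textbf{Step 4: the virial identity.} Let $F(s):=\int_0^sf$. From~\eqref{eq:ODE}, we compute
\[
\Big(r^3\big(u^2+v^2-ms+F(s)\big)-2r^2uv\Big)'=n-MS-3r^2\big(sf(s)-F(s)\big).
\]
By~\eqref{eq:H}, we have $(sf)'\ge(1+\kappa_1)f$. Hence $sf-F\ge\theta sf=\theta s(m-M)$, with $\theta:=\kappa_1/(1+\kappa_1)$. Integrating, we find
\[
1\ge3\theta m\varepsilon^2+(1-3\theta)\int MS\ge3\theta m\varepsilon^2-2\int|M|S .
\]
Using~\eqref{eq:MS} with $\varepsilon\le1$ gives $m\varepsilon^2\le C\log m$. With this bound, the right-hand side of~\eqref{eq:MS} is bounded, and so $m\varepsilon^2\le C$. The proposition follows from Step 1 and~\eqref{eq:MS}.
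\end{proof}

We fix once and for all a smooth real function $\zeta$, with $\zeta=0$ on $(0,\frac14]$ and $\zeta=1$ on $[\frac12,\infty)$. We write $|\varphi|_k$ for the norm of $W^{k,\infty}(0,\infty)$.

\begin{lemma}[Limits of the densities]\label{lem:limits}
For all $\varphi\in W^{1,\infty}((0,\infty),\C)$, we have
\[
\Big|\int\varphi\,n-\varphi(1)\Big|+\Big|\int\varphi X-\varphi(1)\Big|+\Big|\int\zeta\varphi\;\Psi'\cdot J\Psi\Big|\le C|\varphi|_1\,\delta .
\]
\end{lemma}

\begin{proof}
The first bound follows from $|\varphi-\varphi(1)|\le2|\varphi|_1\mu$ and $\int\mu n\le\|\mu\Psi\|$. The second follows from the first and from $n-X=2b^2$. For the third, the equation $H_1\Psi=\Psi$ gives
\[
\Psi'\cdot J\Psi=-\Psi\cdot J\Psi'=MS+\frac Xr-n.
\]
We then use the first two bounds, with $\zeta\varphi$ and $\zeta\varphi/r$ respectively, and the bound on $\int|M|S$.
\end{proof}

\section{Existence of unstable modes}
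\label{sec:proof}

We apply Proposition~\ref{prop:criterion} with the trial function
\[
\xi:=(\zeta M)',\qquad h=\xi\sigma_3\Psi .
\]
It is admissible by Lemma~\ref{lem:basic}, since it vanishes near the origin and equals $-f'(s)s'$ for $r\ge\frac12$. Near $r=1$, the perturbation $\xi P_\ell$ is a normal displacement of the mass profile by $P_\ell$. Recall that $G_\ell$ is defined in~\eqref{eq:G}.

\begin{proposition}[The limiting form]\label{prop:limit}
For all $2\le\ell\le m^{1/7}$ and all $\frac12\le\gamma\le\ell$, we have
\[
\Big|q_\ell(\gamma,\xi)-\tfrac14G_\ell(\gamma)\Big|\le C\ell^5\delta .
\]
\end{proposition}

We have no uniform bound on $\|h\|$ or $\|\Psi'\|$ as $m\to\infty$. We therefore invert $H_{j+1}-1-\ri\gamma$ on $h$ by hand, up to a remainder which contains neither $M$ nor $\Psi'$.

\subsection{An approximate inverse}

We fix $j\in\{\ell,-\ell-1\}$ and write
\[
H_{j+1}-1-\ri\gamma=T+E,\qquad T:=H_1-1,\qquad E:=\frac jr\sigma_1-\ri\gamma .
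\]
Let $\vartheta\in C_c^\infty(0,\infty)$ be a fixed real function which equals $1$ near $r=1$. We set
\begin{equation}\label{eq:c}
c(r):=\big(c_0+c_1(r-1)\big)\vartheta(r),\qquad c_0:=-\frac{2+j}{2(j-\ri\gamma)},\qquad c_1:=j-\ri\gamma+\frac{j^2+\gamma^2}2,
\end{equation}
and
\[
\chi:=\zeta\Psi'+\frac\zeta2\Big(\frac jr\sigma_3-\ri\gamma J\Big)\Psi+c\,\Psi\quad\in H^1_0((0,\infty),\C^2).
\]

\begin{lemma}\label{lem:inverse}
We have $(T+E)\chi=-h+R\Psi$, where $R=R_0+R_1\sigma_1+R_2J$ and
\begin{gather*}
R_0:=\Big(1+\frac{\ri\gamma}2\Big)\zeta'-\ri\gamma c,\qquad
R_1:=-\Big(1+\frac j2\Big)\Big(\frac\zeta r\Big)'+\frac{jc}r,\\
R_2:=c'-\zeta\Big(\frac j{r^2}-\ri\gamma+\frac{j^2}{2r^2}+\frac{\gamma^2}2\Big).
\end{gather*}
In addition, $|c|_2\le C\ell^2$, $|R_0|_2+|R_1|_2+|R_2|_2\le C\ell^3$, and $\|R\Psi\|\le C\ell^3\delta$.
\end{lemma}

\begin{proof}
The matrices $J$, $\sigma_1$ and $\sigma_3$ anticommute, and
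\[
J^2=-1,\qquad J\sigma_1=\sigma_3,\qquad \sigma_3J=\sigma_1,\qquad\sigma_3\sigma_1=J.
\]
For a scalar function $\varphi$, we have $T(\varphi\Phi)=\varphi T\Phi+\varphi'J\Phi$. Differentiating $T\Psi=0$ gives $T\Psi'=-M'\sigma_3\Psi+r^{-2}\sigma_1\Psi$. Since $J\Psi'=(1-M\sigma_3-r^{-1}\sigma_1)\Psi$, we get
\begin{equation}\label{eq:Tzeta}
T(\zeta\Psi')=-h+\zeta'\Psi-\Big(\frac\zeta r\Big)'\sigma_1\Psi .
\end{equation}
Next, $T\sigma_3-\sigma_3T=-2\sigma_1\partial_r-\frac2rJ$ and $TJ+JT=-2\partial_r-2J$. These identities do not involve $M$. Applying them to $\Psi$, we obtain
\begin{align*}
T\Big(\frac{j\zeta}{2r}\sigma_3\Psi\Big)&=-\frac{j\zeta}r\sigma_1\Psi'-\frac{j\zeta}{r^2}J\Psi-\frac j2\Big(\frac\zeta r\Big)'\sigma_1\Psi,\\
T\Big(-\frac{\ri\gamma\zeta}2J\Psi\Big)&=\ri\gamma\zeta\Psi'+\ri\gamma\zeta J\Psi+\frac{\ri\gamma}2\zeta'\Psi .
\end{align*}
We also have $T(c\Psi)=c'J\Psi$, and
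\[
E\chi=\frac{j\zeta}r\sigma_1\Psi'-\ri\gamma\zeta\Psi'-\frac\zeta2\Big(\frac{j^2}{r^2}+\gamma^2\Big)J\Psi+c\Big(\frac jr\sigma_1-\ri\gamma\Big)\Psi .
\]
When we add these five identities, the terms in $\Psi'$ cancel, and we get the announced formula.

The bounds on $c$ and on the $R_k$ follow from $|c_0|\le1$ and $|c_1|\le C\ell^2$. The constants in~\eqref{eq:c} are chosen so that $R_0+R_1$ and $R_2$ vanish at $r=1$. Since $|(\sigma_1-1)\Psi|=2b$, we deduce that
\[
|R\Psi|=\big|(R_0+R_1)\Psi+R_1(\sigma_1-1)\Psi+R_2J\Psi\big|\le C\ell^3\big(\mu|\Psi|+b\big),
\]
and we conclude with Proposition~\ref{prop:conc}.
\end{proof}

\subsection{Computation of the limiting form}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By Lemma~\ref{lem:inverse}, we have $(T+E)^{-1}h=-\chi+(T+E)^{-1}R\Psi$. We use this identity twice, together with the symmetry of the resolvent, and get
\begin{equation}\label{eq:split}
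\big(h,(T+E)^{-1}h\big)=-(h,\chi)-(\chi,R\Psi)+\big(R\Psi,(T+E)^{-1}R\Psi\big).
\end{equation}
The resolvent has norm at most $1/\gamma\le2$, so the last term is $O(\ell^6\delta^2)=O(\ell^5\delta)$.

For a quantity $z_j$ depending on $j$, we write $[z]:=\sum_jp_j\Re z_j$. Both values of $j$ satisfy $j^2+j=L$, and we have
\begin{equation}\label{eq:moments}
[1]=1,\qquad[j]=0,\qquad[j^2]=L,\qquad[j^3]=-L .
\end{equation}

\smallskip
\noindent\textbf{Step 1: the limit of $\xi S$.} Let $\varphi\in W^{2,\infty}$. We pair~\eqref{eq:Tzeta} with $\varphi\Psi$, and use that $T(\varphi\Psi)=\varphi'J\Psi$. By Lemma~\ref{lem:limits},
\begin{equation}\label{eq:xiS}
\int\varphi\,\xi S=\int\varphi\Big(\zeta'n-\Big(\frac\zeta r\Big)'X\Big)-\int\zeta\varphi'\;\Psi'\cdot J\Psi=\varphi(1)+O\big(|\varphi|_2\,\delta\big).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the first term of~\eqref{eq:split}.} By definition of $\chi$,
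\[
(h,\chi)=\int\xi\Big(\frac\zeta2S'+\frac{j\zeta}{2r}n-\frac{\ri\gamma\zeta}2X+cS\Big).
\]
We have no bound on the two middle terms, but they disappear in the average: the first one is linear in $j$, and the second one is purely imaginary. With~\eqref{eq:xiS}, we get
\begin{equation}\label{eq:first}
-[(h,\chi)]=-\frac12\int\zeta\xi S'-[c_0]+O(\ell^2\delta).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the last term of~\eqref{eq:q}.} We have $S'=r^2s'+2S/r$ and $\xi/f'(s)=-\zeta s'+\zeta'M/f'(s)$. This gives the exact identity
\[
-\frac12\int\zeta\xi S'-\int\frac{r^2\xi^2}{2f'(s)}=-\int\frac\zeta r\,\xi S+\frac12\int r^2\zeta\zeta'Ms'-\frac12\int\frac{r^2\zeta'^2M^2}{f'(s)} .
\]
The first term on the right is $-1+O(\delta)$ by~\eqref{eq:xiS}. The other two are integrals over $[\frac14,\frac12]$, where $f(s)\ge m-10\ge m/2$ by Lemma~\ref{lem:M}. In particular $|M|\le f(s)$ there, and~\eqref{eq:H} gives $M^2/f'(s)\le|M|s/\kappa_1$. So the third term is $O(\int|M|S)=O(\delta)$.

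For the second term, let $s_*>0$ be the solution of $f(s_*)=m$, and let $\Gamma(s):=\int_{s_*}^s(m-f)$. Then $Ms'=(\Gamma(s))'$. The function $t\mapsto f(t)t^{-\kappa_1}$ is nondecreasing, so $f(s)\ge m/2$ implies $s_*\le2^{1/\kappa_1}s$. Therefore
\[
|\Gamma(s)|\le|M|\,|s-s_*|\le C|M|s\qquad\text{on }[\tfrac14,\tfrac12].
\]
After an integration by parts, the second term is $O(\delta)$ as well. We have proved that
\begin{equation}\label{eq:second}
-\frac12\int\zeta\xi S'-\int\frac{r^2\xi^2}{2f'(s)}=-1+O(\delta).
\end{equation}

\smallskip
\noindent\textbf{Step 4: the second term of~\eqref{eq:split}.} Since $\|\chi-\zeta\Psi'\|\le C\ell^2$, we have
\[
(\chi,R\Psi)=\int\zeta\Big(\frac12R_0n'+\frac12R_1X'+R_2\,\Psi'\cdot J\Psi\Big)+O(\ell^5\delta).
\]
We integrate the first two terms by parts and apply Lemma~\ref{lem:limits}. This gives
\[
-(\chi,R\Psi)=\tfrac12(R_0+R_1)'(1)+O(\ell^5\delta).
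\]
Near $r=1$, we have $R_0+R_1=(1+\frac j2)r^{-2}+(\frac jr-\ri\gamma)c$, so that
\[
(R_0+R_1)'(1)=-(2+j)-jc_0+(j-\ri\gamma)c_1 .
\]
By~\eqref{eq:moments}, $[(j-\ri\gamma)c_1]=[j^2-\gamma^2+\frac12j^3+\frac12\gamma^2j]=\frac L2-\gamma^2$. Hence
\begin{equation}\label{eq:third}
-[(\chi,R\Psi)]=-1-\frac12[jc_0]+\frac L4-\frac{\gamma^2}2+O(\ell^5\delta).
\end{equation}

\smallskip
\noindent\textbf{Step 5: conclusion.} Combining~\eqref{eq:split} with~\eqref{eq:first}, \eqref{eq:second} and~\eqref{eq:third}, and inserting the value of $c_0$, we find
\[
4q_\ell(\gamma,\xi)=L-8-2\gamma^2+\Big[\frac{(2+j)^2}{j-\ri\gamma}\Big]+O(\ell^5\delta).
\]
With $z=\ri\gamma$, we have $(2+j)^2=3(j-z)+L+4+3z$ and $(j-z)(j+1+z)=L-z-z^2$. Since $[j]=0$, this gives
\[
\sum_jp_j\frac{(2+j)^2}{j-z}=3+\frac{(L+4+3z)(1+z)}{L-z-z^2}=\frac{4L+4+\ri(L+4)\gamma}{L+\gamma^2-\ri\gamma}.
\]
The real part of this number is the last term of~\eqref{eq:G} at $\tau=\gamma$.
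\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:rates}]
We first check that $G_\ell(\ell/4)\ge\ell^2/4$ for all $\ell\ge2$. For $\ell=2$, we compute $G_2(\frac12)>1.8$. For $\ell\ge3$, we have
\[
G_\ell(\ell/4)\ge\tfrac78\ell^2+\ell-8\ge\tfrac14\ell^2 .
\]
For $2\le\ell\le m^{1/7}$, Proposition~\ref{prop:limit} then gives
\[
q_\ell(\ell/4,\xi)\ge\ell^2\Big(\frac1{16}-C\ell^3\delta\Big)\ge\ell^2\Big(\frac1{16}-Cm^{-1/14}\log m\Big).
\]
This is positive when $m$ exceeds a constant which depends only on $\kappa_1$. By Proposition~\ref{prop:criterion}, there is an unstable mode of degree $\ell$ and rate $\gamma>\ell/4$. Undoing the scaling gives Theorem~\ref{thm:main}.

Since $G_\ell(\ell/4)>0>G_\ell(\ell)$, we have $\frac12<\tau_\ell<\ell$. In Proposition~\ref{prop:rates}, we may thus assume that $\frac12\le\tau<\tau_\ell$. Then $q_\ell(\tau,\xi)$ tends to $\frac14G_\ell(\tau)>0$ as $m\to\infty$, and we conclude in the same way.
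\end{proof}

\section{Nonlinear instability}
\label{sec:nonlinear}

We now prove Theorem~\ref{thm:nonlinear}. We use the following result of Henry, Perez and Wreszinski~\cite[Theorem 2]{HPW}.

\begin{lemma}\label{lem:HPW}
Let $\cT$ be a continuous map from a neighborhood of $0$ in a Banach space into that space. Assume that $\cT(x)=\cT_0x+O(\|x\|^2)$ as $x\to0$, where $\cT_0$ is a bounded linear operator with spectral radius larger than $1$. Then $0$ is an unstable fixed point of $\cT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Let $\eta$ be an unstable mode of even degree and rate $\gamma$. By elliptic regularity, $\phi$ and $\eta$ belong to $H^2$. The nonlinearity is a smooth map on the algebra $H^2(\R^3)$. So the local flow $\Phi_t:\psi(0)\mapsto\re^{\ri\omega t}\psi(t)$ of~\eqref{eq:Soler} is smooth near its fixed point $\phi$ for $0\le t\le1$, with differential $\re^{t\cA}$ at $\phi$.

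\smallskip
\noindent\textbf{Step 1: removing translations and rotations.} Let $\mathbf J_3$ be the third component of the total angular momentum, and set
\[
Y:=\Big\{\psi\in H^2(\R^3,\C^4),\quad\mathbf J_3\psi=\tfrac12\psi,\quad\beta\psi(-x)=\psi(x)\Big\}.
\]
This is the set of fixed points of a group of symmetries of~\eqref{eq:Soler}, so it is a closed subspace preserved by the flow. It contains $\phi$. It also contains $\eta=(H-\omega-\ri\gamma)^{-1}(W\beta\phi)$, because $W=2f'(s)\Re\sprod{\phi}{\beta\eta}$ is even and axially symmetric.

Let $\cO:=\{\re^{\ri\theta}\phi,\ \theta\in\R\}$. Functions in $Y$ have an even modulus, so an element of $\cM\cap Y$ is centered at the origin. The condition on $\mathbf J_3$ then shows that $\cM\cap Y=\cO$. Consider a sequence in $Y$ whose distance to $\cM$ tends to $0$. By evenness again, the centers of the nearby elements of $\cM$ stay bounded. The sequence is therefore relatively compact, and its limit points are in $\cO$. It follows that, if $\phi$ is orbitally stable, then the solutions which start in $Y$ close to $\phi$ stay close to $\cO$.

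\smallskip
\noindent\textbf{Step 2: removing the phase.} Let $Z$ be the real subspace of all $\psi\in Y$ with $\Im\langle\phi,\psi\rangle_{L^2}=0$, the scalar product being linear in $\psi$. For $\psi\in Y$ close to $\cO$, we set
\[
\pi(\psi):=\frac{|\langle\phi,\psi\rangle_{L^2}|}{\langle\phi,\psi\rangle_{L^2}}\,\psi-\phi\quad\in Z .
\]
This map is smooth, invariant under changes of phase, and vanishes on $\cO$. Its differential at $\phi$ is the projection $\Pi$ onto $Z$ along $\R\,\ri\phi$.

The map $\cT(x):=\pi(\Phi_1(\phi+x))$ is smooth near $0$ in $Z$. It fixes $0$, and its differential there is $\cT_0=\Pi\re^{\cA}$. Since $\cA(\ri\phi)=0$, we have $\Pi\eta\ne0$ and $\cT_0\Pi\eta=\re^\gamma\,\Pi\eta$. By Lemma~\ref{lem:HPW}, the fixed point $0$ is unstable.

On the other hand, the flow commutes with changes of phase, so $\cT^k(x)=\pi(\Phi_k(\phi+x))$. If $\phi$ were orbitally stable, Step 1 would show that these iterates remain small for all $k$ when $x$ is small enough. This is a contradiction.
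\end{proof}

\begin{thebibliography}{BCDWY75}

\bibitem[ARSV23]{ARSV} D. Aldunate, J. Ricaud, E. Stockmeyer and H. Van Den Bosch, \emph{Results on the spectral stability of standing wave solutions of the Soler model in 1-D}, Comm. Math. Phys. 401 (2023), 227--273.

\bibitem[BCDM88]{BCDM} M. Balabane, T. Cazenave, A. Douady and F. Merle, \emph{Existence of excited states for a nonlinear Dirac field}, Comm. Math. Phys. 119 (1988), 153--176.

\bibitem[BCDWY75]{SLAC} W. A. Bardeen, M. S. Chanowitz, S. D. Drell, M. Weinstein and T.-M. Yan, \emph{Heavy quarks and strong binding: a field theory of hadron structure}, Phys. Rev. D 11 (1975), 1094--1136.

\bibitem[BCS15]{BCS} G. Berkolaiko, A. Comech and A. Sukhtayev, \emph{Vakhitov--Kolokolov and energy vanishing conditions for linear instability of solitary waves in models of classical self-interacting spinor fields}, Nonlinearity 28 (2015), 577--592.

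\bibitem[BC19a]{BCbook} N. Boussa\"id and A. Comech, \emph{Nonlinear Dirac equation: spectral stability of solitary waves}, Math. Surveys Monogr. 244, Amer. Math. Soc., 2019.

\bibitem[BC19b]{BC} N. Boussa\"id and A. Comech, \emph{Spectral stability of small amplitude solitary waves of the Dirac equation with the Soler-type nonlinearity}, J. Funct. Anal. 277 (2019), 108289.

\bibitem[BCK24]{BCK} N. Boussa\"id, A. Comech and N. Kulkarni, \emph{On spectral stability of one- and bi-frequency solitary waves in Soler model in (3+1)D}, arXiv:2412.21170.

\bibitem[CV86]{CV} T. Cazenave and L. V\'azquez, \emph{Existence of localized solutions for a classical nonlinear Dirac field}, Comm. Math. Phys. 105 (1986), 35--47.

\bibitem[CGG14]{CGG} A. Comech, M. Guan and S. Gustafson, \emph{On linear instability of solitary waves for the nonlinear Dirac equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 639--654.

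\bibitem[CKSCL16]{CKSCL} J. Cuevas-Maraver, P. G. Kevrekidis, A. Saxena, A. Comech and R. Lan, \emph{Stability of solitary waves and vortices in a 2D nonlinear Dirac model}, Phys. Rev. Lett. 116 (2016), 214101.

\bibitem[ES95]{ES} M. J. Esteban and \'E. S\'er\'e, \emph{Stationary states of the nonlinear Dirac equation: a variational approach}, Comm. Math. Phys. 171 (1995), 323--350.

\bibitem[GV26]{GV} D. Gontier and H. Van Den Bosch, \emph{The Keller problem for the lowest positive eigenvalue of Dirac operators with Lorentz scalar potentials}, arXiv:2610.36240.

\bibitem[GSS87]{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem[GL08]{GL} Y. Guo and Z. Lin, \emph{Unstable and stable galaxy models}, Comm. Math. Phys. 279 (2008), 789--813.

\bibitem[HPW82]{HPW} D. B. Henry, J. F. Perez and W. F. Wreszinski, \emph{Stability theory for solitary-wave solutions of scalar field equations}, Comm. Math. Phys. 85 (1982), 351--361.

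\bibitem[Iva38]{Iva} D. D. Ivanenko, \emph{Notes to the theory of interaction via particles}, Zh. Eksp. Teor. Fiz. 8 (1938), 260--266.

\bibitem[Kel61]{Kel} J. B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. 2 (1961), 262--266.

\bibitem[Lin01]{Lin} Z. Lin, \emph{Instability of periodic BGK waves}, Math. Res. Lett. 8 (2001), 521--534.

\bibitem[Mer88]{Mer} F. Merle, \emph{Existence of stationary states for nonlinear Dirac equations}, J. Differential Equations 74 (1988), 50--68.

\bibitem[Sol70]{Sol} M. Soler, \emph{Classical, stable, nonlinear spinor field with positive rest energy}, Phys. Rev. D 1 (1970), 2766--2769.

\bibitem[Tha92]{Tha} B. Thaller, \emph{The Dirac equation}, Springer, 1992.

\bibitem[VK73]{VK} N. G. Vakhitov and A. A. Kolokolov, \emph{Stationary solutions of the wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum Electron. 16 (1973), 783--789.

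\bibitem[Wak66]{Wak} M. Wakano, \emph{Intensely localized solutions of the classical Dirac--Maxwell field equations}, Progr. Theoret. Phys. 35 (1966), 1117--1141.

\end{thebibliography}

\end{document}
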